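\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{result}[thm]{Result}
\newtheorem{results}[thm]{Results}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\isop}{\operatorname{Iso}_{\operatorname{poly}}}

\title{Steklov spectral finiteness for convex polygons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dryden, Gordon, Moreno, Rowlett and Villegas-Blas gave explicit upper bounds for the number of convex $n$-gons that are Steklov isospectral to a given admissible one. We derive these bounds directly from the definition of the characteristic polynomial, by a single count that covers all cases and halves the bound in one of them. We also show that almost every convex $n$-gon is determined among convex $n$-gons by its spectrum, and we give short proofs of stronger forms of their finiteness theorem for weakly admissible polygons and of their eigenvalue estimate.
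\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\Om$ be a bounded Lipschitz domain in the plane. A number $\sigma$ is a Steklov eigenvalue of $\Om$ if the problem
\[
\Delta u=0 \text{ in }\Om,\qquad \frac{\pa u}{\pa n}=\sigma u \text{ on }\pa\Om
\]
has a non-zero solution. The eigenvalues form a sequence $0=\sigma_0(\Om)<\sigma_1(\Om)\le\cdots\nearrow\infty$; see \cite{CGGS} for a survey. This sequence need not determine $\Om$: Hu, Shi and Tang \cite{HST} recently constructed non-congruent isospectral domains that are strictly convex and real-analytic.

Corners make the spectrum more informative. Levitin, Parnovski, Polterovich and Sher \cite{LPPS} described the eigenvalue asymptotics of a curvilinear polygon by an explicit trigonometric polynomial, the \emph{characteristic polynomial}. With Krymski \cite{KLPPS}, they proved that it is a spectral invariant and studied it under a generic hypothesis called \emph{admissibility}. Building on this work, Dryden, Gordon, Moreno, Rowlett and Villegas-Blas \cite[Theorem 4.2]{DI} bounded the number of convex $n$-gons that share the characteristic polynomial of an admissible one. Our purpose is to give a simpler proof of their theorem, in the following form. An angle is called \emph{even} if it equals $\pi/(2m)$ for a positive integer $m$.

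\begin{result}\label{res:main}
{\rm [See Theorem~\ref{thm:main}, which includes the refinements for adjacent even angles.]}
Let $\Om$ be an admissible convex $n$-gon. According as $\Om$ has $0$, $1$, $2$ or $3$ even angles, there are at most
\[
\binom n3,\qquad \binom{n-1}2,\qquad 2(n-2),\qquad 8
\]
congruence classes of convex $n$-gons with the characteristic polynomial of $\Om$. The same bounds therefore hold for convex $n$-gons with the Steklov spectrum of $\Om$.
\end{result}

The third bound is $4(n-2)$ in \cite{DI}; the others are the same. The proof there rests on the reconstruction theorem \cite[Theorem 1.17]{KLPPS}, which recovers the ordered edge lengths together with certain cosines up to sign, and which splits the boundary into ``exceptional components'' when there are even angles. An induction on $n$ and four separate counts then follow.

We keep the guiding observation of \cite{DI}: an obtuse angle can be recognized from the polynomial, and at most three angles are not obtuse. However, we use neither the reconstruction theorem nor any lemma of \cite{DI}. It is enough to know which pairs of edges meet at a non-even angle, and a single identity, whose idea comes from \cite{KLPPS}, supplies this. Signs play no role, the side-side-side criterion replaces the induction, and one count gives all four bounds. The spectral invariance of the polynomial is quoted, as it is in \cite{DI}, only to pass from statements about the polynomial to statements about the spectrum.

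We also obtain the following complements, none of which is needed for Result~\ref{res:main}.

\begin{results}~
\begin{itemize}
\item[(a)] {\rm [See Proposition~\ref{prop:unique}.]} An admissible convex $n$-gon is determined among convex $n$-gons by its spectrum if all its angles are obtuse, or if its vector of angles avoids a certain set of measure zero.
\item[(b)] {\rm [See Theorem~\ref{thm:weak}.]} The finiteness theorem \cite[Theorem 5.5]{DI} for weakly edge-admissible polygons holds without its hypothesis of a lower bound on an eigenvalue.
\item[(c)] {\rm [See Theorem~\ref{thm:eig}.]} A convex polygon with perimeter $L$ and smallest angle $\alpha$ satisfies $\sigma_kL\le 26k^2\alpha$, with no restriction on $\alpha$ or on the number of vertices.
\end{itemize}
\end{results}

\subsection{Organization of this work}
Definitions are collected in \S\ref{s:prelim}, and the proof of Result~\ref{res:main} is in \S\ref{ss:count}. We treat weakly admissible polygons in \S\ref{s:weak} and eigenvalue bounds in \S\ref{s:eig}, and close with two questions in \S\ref{s:outlook}. Statement numbers in \cite{DI} refer to the arXiv version of August 2024.

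\section{Preliminaries}\label{s:prelim}

All angles of a convex $n$-gon are understood to lie in $(0,\pi)$. We write $\bell=(\ell_1,\dots,\ell_n)$ for the edge lengths in cyclic order and $\alpha_j$ for the interior angle between edges $j$ and $j+1$, with indices taken modulo $n$. Set
\[
c(\alpha)=\cos\frac{\pi^2}{2\alpha}.
\]

\begin{defn}[\cite{LPPS,KLPPS}]
The \emph{characteristic polynomial} of $\Om$ is
\begin{equation}\label{eq:P}
P_\Om(t)=\frac12\sum_{\bxi\in\{\pm1\}^n}a_{\bxi}\,e^{i(\bxi\cdot\bell)t}-\prod_{j=1}^n\sin\frac{\pi^2}{2\alpha_j},
\qquad\text{where}\quad
a_{\bxi}=\prod_{j:\ \xi_j\ne\xi_{j+1}}c(\alpha_j).
\end{equation}
\end{defn}

Since $a_{-\bxi}=a_{\bxi}$, this agrees with the usual definition in terms of cosines. Exponentials with distinct frequencies are linearly independent, so $P_\Om$ determines the total coefficient of each frequency.

\begin{thm}[{\cite[Theorem 1.13]{KLPPS}}]\label{thm:inv}
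Two convex polygons satisfy $\sigma_j(\Om)-\sigma_j(\Om')\to0$ as $j\to\infty$ if and only if $P_\Om=P_{\Om'}$. In particular, Steklov isospectral convex polygons have the same characteristic polynomial.
\end{thm}

\begin{defn}[\cite{KLPPS,DI}]
An angle $\pi/m$, with $m\ge2$ an integer, is \emph{even} or \emph{odd} according to the parity of $m$. We apply the same words to its vertex. A list of lengths is \emph{incommensurable} if no non-trivial combination of them with coefficients in $\{-1,0,1\}$ vanishes. A polygon is \emph{admissible} if its edge lengths are incommensurable and none of its angles is odd.
\end{defn}

We have $c(\alpha)=0$ exactly when $\alpha$ is odd, and $c(\alpha)^2=1$ exactly when $\alpha$ is even. Thus admissibility says precisely that the $2^n$ numbers $\bxi\cdot\bell$ are distinct, hence non-zero, and that no $a_{\bxi}$ vanishes. We need two more elementary facts.
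\begin{itemize}
\item[(F1)] An obtuse angle $\alpha$ is determined by $c(\alpha)^2$. Indeed, $\pi^2/(2\alpha)$ then lies in $(\pi/2,\pi)$, where $\cos^2$ is injective.
\item[(F2)] An admissible convex polygon has at most three non-obtuse angles, and so at most three even ones. Indeed, the exterior angles sum to $2\pi$, so four non-obtuse angles force a rectangle, and a rectangle has two equal edges.
\end{itemize}

\section{Counting the isospectral partners of an admissible convex polygon}\label{s:main}

Let $\isop(\Om)$ denote the set of congruence classes of convex $n$-gons that have the same characteristic polynomial as the convex $n$-gon $\Om$.

\subsection{The upper bounds}\label{ss:count}

The first lemma reads off what we need from \eqref{eq:P}. The idea of detecting adjacent edges by the quotient \eqref{eq:ratio} is due to \cite{KLPPS}.

\begin{lemma}\label{lem:read}
Let $\Om$ and $\Om'$ be convex $n$-gons with $P_\Om=P_{\Om'}$, and let $\Om$ be admissible. Then $\Om'$ is admissible and has the same set of edge lengths. If the edges of both polygons are named by their lengths, then the same pairs of edges meet at non-even angles in $\Om$ and in $\Om'$, and these angles have the same values of $c^2$.
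\end{lemma}

\begin{proof}
The polynomial $P_\Om$ has $2^n$ distinct non-zero frequencies, and the sum in \eqref{eq:P} for $\Om'$ has only $2^n$ terms. The two sums therefore agree term by term, and $\Om'$ is admissible. Replacing every coefficient in both sums by $2^{-n}$ gives
\[
\prod_{j=1}^n\cos(\ell_jt)=\prod_{j=1}^n\cos(\ell_j't).
\]
Comparing the first positive zeros shows that the longest edges are equal. Cancel that factor and repeat to see that all the lengths agree.

For a set $S$ of edges, let $a(S)=a_{\bxi}$, where $\bxi$ equals $-1$ exactly on $S$. This number is twice the coefficient of the frequency $\bxi\cdot\bell$, so it is the same for both polygons. It is also the product of $c$ over the vertices at which an edge in $S$ meets an edge outside $S$. Hence, for distinct edges $e$ and $f$ of either polygon,
\begin{equation}\label{eq:ratio}
\frac{a(\{e\})\,a(\{f\})}{a(\{e,f\})}=
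\begin{cases}
c(\alpha)^2&\text{if $e$ and $f$ meet at an angle $\alpha$,}\\
1&\text{if they do not meet.}
\end{cases}
\end{equation}
The quotient is less than $1$ exactly when $e$ and $f$ meet at a non-even angle.
\end{proof}

The second lemma is elementary geometry, and we claim no novelty for it. It is proved by induction in \cite[Lemma 4.1]{DI}; see \cite{PT} for congruence criteria of this kind.

\begin{lemma}\label{lem:sss}
Two convex $n$-gons are congruent if $\ell_j=\ell_j'$ for all $j$ and $\alpha_j=\alpha_j'$ for all $j$ outside a set of three indices.
\end{lemma}

\begin{proof}
The three vertices $A,B,C$ with these indices cut the first boundary into three arcs, and $A',B',C'$ do the same for the second. Corresponding arcs are congruent, since they have the same edge lengths and angles and each turns in one direction only. So the triangles $ABC$ and $A'B'C'$ have equal sides, and we may assume that $A=A'$, $B=B'$, $C=C'$. The two arcs from $A$ to $B$ are now equal or are mirror images in the line $AB$. By convexity, both lie in the closed half-plane bounded by this line that does not contain $C$, so they are equal. The same holds for the other two pairs of arcs.
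\end{proof}

\begin{thm}\label{thm:main}
Let $\Om$ be an admissible convex $n$-gon with $k$ even angles, and let $s$ be the number of edges that join two even vertices. Then $k\le3$, every member of $\isop(\Om)$ is admissible, and
\[
|\isop(\Om)|\le
\begin{cases}
\binom n3&\text{if }k=0,\\[2pt]
\binom{n-1}2&\text{if }k=1,\\[2pt]
2^{1-s}(n-2)&\text{if }k=2,\\[2pt]
2^{3-s}&\text{if }k=3.
\end{cases}
\]
In particular, for $k=2$ the bound is $n-2$ if the even angles are adjacent. For $k=3$ it is at most $4$ if two of them are adjacent, and at most $2$ if all three are consecutive.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:read}, all $\Om'\in\isop(\Om)$ are admissible and have the same set $E$ of edge lengths. Regard each vertex of $\Om'$ as a link between the two elements of $E$ that meet there. The $n$ links form a cycle $Z$ through $E$. The non-even vertices form a subgraph $G\subset Z$. By Lemma~\ref{lem:read}, neither $G$ nor the values of $c^2$ on its $n-k$ links depend on $\Om'$.

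Using (F2), choose a set $T$ of three links of $Z$ that includes every non-obtuse vertex of $\Om'$. \emph{The pair $(Z,T)$ determines $\Om'$.} Indeed, $Z$ gives the edge lengths in cyclic order. Every vertex outside $T$ is obtuse, so it belongs to $G$ and its angle is known by (F1). Lemma~\ref{lem:sss} now applies.

The set $T$ consists of the $k$ links of $Z\setminus G$ and $3-k$ links of $G$. Therefore
\[
|\isop(\Om)|\le g\binom{n-k}{3-k},
\]
where $g$ is the number of cycles through $E$ that contain $G$. If $k=0$, then $G$ is itself a cycle and $g=1$. Otherwise $G$ consists of $k$ disjoint paths, $s$ of which are single points. One path closes up in one way. Two paths close up in two ways, or in one if $s=1$. Three paths close up in $2^{3-s}$ ways: each is joined to the other two, and we need only say which of its ends faces which.
\end{proof}

Together with Theorem~\ref{thm:inv}, this proves Result~\ref{res:main}.

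\subsection{Unique determination}

Part (a) below is \cite[Proposition 4.3]{DI}. The hypothesis of part (b) holds for almost every vector of angles. Uniqueness for almost all triangles appears in \cite{DII}.

\begin{prop}\label{prop:unique}
Let $\Om$ be an admissible convex $n$-gon. Then $|\isop(\Om)|=1$, so that $\Om$ is determined among convex $n$-gons by its Steklov spectrum, in each of the following cases:
\begin{itemize}
\item[(a)] all angles of $\Om$ are obtuse;
\item[(b)] $\alpha_1/\pi,\dots,\alpha_{n-1}/\pi$ are algebraically independent over $\mathbb Q$.
\end{itemize}
\end{prop}

\begin{proof}
In both cases $\Om$ has no even angle. By Lemma~\ref{lem:read}, any $\Om'\in\isop(\Om)$ can be labeled so that $\ell_j'=\ell_j$ and $c(\alpha_j')^2=c(\alpha_j)^2$ for all $j$.

(a) By (F1), $\alpha_j'=\alpha_j$ whenever $\alpha_j'$ is obtuse. Apply (F2) and Lemma~\ref{lem:sss}.

(b) Put $y_j=\alpha_j/\pi$. There are signs $\epsilon_j$ and integers $m_j$ with $\pi/\alpha_j'=\epsilon_j/y_j+2m_j$. The angle sums of the two polygons give
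\[
\sum_{j=1}^n\frac{y_j}{\epsilon_j+2m_jy_j}=n-2,\qquad y_n=n-2-y_1-\dots-y_{n-1}.
\]
By algebraic independence, the first equation is an identity of rational functions in $y_1,\dots,y_{n-1}$. If $m_j\ne0$, the $j$th term has a pole along a hyperplane $y_j=\text{const}$. Since $n\ge3$, no other term has a pole along that hyperplane, a contradiction. So all $m_j$ vanish, and positivity gives $\alpha_j'=\alpha_j$ for all $j$.
\end{proof}

\section{Finiteness for weakly admissible polygons}\label{s:weak}

An odd angle is at most $\pi/3$, so a convex polygon other than an equilateral triangle has at most two odd angles. Its non-odd vertices cut the boundary into $m\ge1$ arcs. Following \cite{DI}, we call the polygon \emph{weakly edge-admissible} if the lengths of these arcs are incommensurable. Equilateral triangles are also considered weakly edge-admissible.

In \cite[Theorem 5.5]{DI}, finiteness is proved for such polygons under two assumptions: if there are two odd angles then they are adjacent, and some normalized eigenvalue has a common lower bound. The bisectors of adjacent angles are never parallel, so the next theorem contains that result. We replace the eigenvalue bound by the angle sum, using the standard argument for Dickson's lemma. The last step follows the computation in \cite[Lemma 5.8]{DI}.

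\begin{thm}\label{thm:weak}
Consider all weakly edge-admissible convex polygons except those that have exactly two odd angles whose bisectors are parallel. Up to congruence, only finitely many of them have a given characteristic polynomial $P$.
\end{thm}

\begin{proof}
The largest frequency of $P$ is the perimeter, so at most one equilateral triangle occurs, and we set it aside. For the other polygons, $a_{\bxi}$ vanishes unless $\bxi$ is constant on each of the $m$ arcs. Up to the sign of its constant term, $P$ is thus given by \eqref{eq:P} with the arcs as edges and the non-odd angles as angles. It has exactly $2^m$ non-zero frequencies, which determines $m$. The first paragraph of the proof of Lemma~\ref{lem:read} then determines the lengths of the arcs.

The unordered list of values of $c^2$ at the non-odd vertices is determined too. For $m\ge3$, \eqref{eq:ratio} gives the values less than $1$, and the rest equal $1$. For $m\le2$, the square of the constant term is the product of the numbers $1-c^2$. This suffices if $m=1$; if $m=2$, the smaller positive frequency also gives the product of the two values of $c$. Since $n\le m+2$, there are finitely many possibilities for $n$, the positions of the odd vertices, the ordered arc lengths, and the vector $(c(\alpha_j)^2)_{j=1}^n$. Fix one of them.

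Each set $\{\alpha\in(0,\pi):c(\alpha)^2=w\}$ accumulates only at $0$, so every sequence in it has a non-increasing subsequence. An infinite sequence of distinct angle vectors would therefore have a subsequence that is non-increasing in every coordinate. This is impossible, because the coordinates always sum to $(n-2)\pi$. Hence we may fix the angle vector as well.

Place two polygons with these data so that they have the same unit edge vectors $u_1,\dots,u_n$. The difference $\bell'-\bell$ sums to zero over each arc. It therefore equals $\sum x_j(\mathbf e_{j+1}-\mathbf e_j)$ for some real $x_j$, where $j$ runs over the odd vertices and the $\mathbf e_j$ are the standard basis vectors of $\mathbb R^n$. Both boundaries close up, so $\sum x_j(u_{j+1}-u_j)=0$. The vector $u_{j+1}-u_j$ is non-zero and points along the bisector at vertex $j$. There are at most two such vectors in the sum, and they are not parallel. Thus every $x_j$ vanishes, and the polygons are congruent.
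\end{proof}

\section{Eigenvalue bounds in terms of an interior angle}\label{s:eig}

For convex $n$-gons with perimeter $L$ and smallest angle $\alpha<\delta_n$, the estimate $\sigma_kL\le C_nk^2\alpha$ is \cite[Theorem 3.10]{DI}, where $C_n>4(n-1)^2\pi^3$. It is obtained from radial test functions on a polar rectangle constructed inside the polygon. Using instead a sector that contains the polygon makes that construction unnecessary. Test functions of one variable also underlie the volume--diameter bounds of Al Sayed, Bogosel, Henrot and Nacry \cite{ABHN} and of Gu and Wan \cite{GW}. The latter bound implies the next theorem with an unspecified absolute constant.

\begin{thm}\label{thm:eig}
Let $\Om$ be a convex polygon with perimeter $L$, and let $\alpha$ be any of its interior angles. Then for all $k\ge0$,
\[
\sigma_k(\Om)L\le\pi^2\Bigl(1+\frac\alpha2\Bigr)k^2\alpha\le26k^2\alpha.
\]
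\end{thm}

\begin{proof}
Let $r$ be the distance to the vertex of $\alpha$, and let $R$ be its maximum on $\overline\Om$. Then $\Om$ lies in a circular sector of radius $R$ and angle $\alpha$. Perimeter is monotone under inclusion of convex sets, so $L\le(2+\alpha)R$.

Let $u=f(r)$, where $f$ lies in the span of $\cos(j\pi r/R)$, $0\le j\le k$. By orthogonality on $[0,R]$,
\[
\int_\Om|\nabla u|^2\,dA\le\alpha R\int_0^R(f')^2\,dr\le\frac{\alpha\pi^2k^2}{R}\int_0^Rf^2\,dr.
\]
The boundary consists of two arcs from the vertex to a point where $r=R$, and $|dr/ds|\le1$ along each. Hence $\int_{\pa\Om}u^2\,ds\ge2\int_0^Rf^2\,dr$. The min-max principle states that $\sigma_k$ is the minimum, over $(k+1)$-dimensional subspaces of $H^1(\Om)$, of the largest value of $\int_\Om|\nabla u|^2\,dA\big/\int_{\pa\Om}u^2\,ds$. It gives $\sigma_k\le\alpha\pi^2k^2/(2R)$. Multiply by $L\le(2+\alpha)R$.
\end{proof}

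\section{Outlook}\label{s:outlook}

The count in Theorem~\ref{thm:main} allows every triple of vertices to occur, although Proposition~\ref{prop:unique} shows that typically only one polygon does. It would be interesting to find the true growth in $n$ of the largest possible $|\isop(\Om)|$ for admissible $\Om$. We also do not know whether two non-congruent convex polygons can have the same Steklov spectrum. The characteristic polynomial alone cannot exclude this, since all parallelograms with a given perimeter and an angle $\pi/5$ share one polynomial \cite{KLPPS,DI}.

\end{document}
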